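\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CW}{\mathfrak{CW}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\md}{\operatorname{-mod}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
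\numberwithin{equation}{section}
\title{On cross-walling functors for quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Consider any filtered quantization of a conical symplectic singularity $X$ with a Hamiltonian action of a torus. Every one-parameter subgroup $\nu$ of the torus defines a category $\mathcal{O}_\nu$. We construct cross-walling functors $D^b(\mathcal{O}_\nu)\to D^b(\mathcal{O}_{\nu'})$ for all $\nu,\nu'$ and prove that such a functor is an equivalence if and only if $\nu$ and $\nu'$ have the same fixed locus in $X$. We also show that the categories $D^b(\mathcal{O}_\nu)$ form a perverse schober, and that each of them embeds fully into the derived category of all modules. This extends a theorem of Losev, which requires a symplectic resolution with finitely many fixed points, generic $\nu,\nu'$, and a sufficiently dominant quantization parameter.
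\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the cross-walling (or shuffling) functors between categories $\OCat$. They were introduced by Braden, Licata, Proudfoot and Webster in \cite{BLPW} and shown to be equivalences by Losev in \cite{L}.

We work over $\C$. Let $X$ be a conical symplectic singularity and $\A$ a filtered quantization of $\C[X]$. Suppose that a torus $T$ with Lie algebra $\tf$ acts on $\A$ in a Hamiltonian way. This means that
\begin{itemize}
\item $T$ acts rationally by automorphisms of the filtered algebra $\A$,
\item we are given a linear map $\Phi:\tf\to\A^T$ such that $[\Phi(\xi),\cdot]$ is the derivation induced by $\xi\in\tf$.
\end{itemize}
A one-parameter subgroup $\nu:\C^\times\to T$ has a fixed locus $X^\nu$ and an attracting locus $Y_\nu$ in $X$, and it defines a grading $\A=\bigoplus_j\A^j$. Let $\OCat_\nu$ be the category of finitely generated $\A$-modules on which $\Phi(\tf)$ is locally finite and $\A^{>0}$ is locally nilpotent.

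For instance, let $X$ be the nilpotent cone of a semisimple Lie algebra $\mathfrak g$, let $\A$ be a central reduction of $U(\mathfrak g)$, and let $T$ be a maximal torus. A regular $\nu$ gives a version of the BGG category $\OCat$. A singular $\nu$ gives a larger category, where only the nilradical of a parabolic subalgebra has to act locally nilpotently.

The cross-walling functor $\CW_{\nu\to\nu'}:D^b(\OCat_\nu)\to D^b(\OCat_{\nu'})$, when it exists, is determined by
\begin{equation}\label{eq:CW}
\Hom_{D^b(\OCat_{\nu'})}(\CW_{\nu\to\nu'}M,N)=\Hom_{D^b(\A\md)}(M,N).
\end{equation}
Losev proved in \cite[Theorem 7.3]{L} that these functors are equivalences satisfying the relations of the Deligne groupoid. He assumes that $X$ has a symplectic resolution, that $T$ has finitely many fixed points on it, and that $\nu,\nu'$ are generic. He also works with sheaves on the resolution, which amounts to shifting the parameter of $\A$ far into the ample cone. In that situation $\OCat_\nu$ is a highest weight category, and the proof depends on this structure. The full embedding $D^b(\OCat_\nu)\hookrightarrow D^b(\A\md)$, which underlies the construction, was likewise established for such resolutions and sufficiently general parameters, see \cite[Section 5]{BLPW} and \cite{L2}.

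We remove all of these assumptions. Our main results, Theorems \ref{Thm:embed} and \ref{Thm:main}, give the following for arbitrary $X,\A,T$ as above and arbitrary $\nu,\nu',\nu''$.
\begin{itemize}
\item The functor $D^b(\OCat_\nu)\to D^b(\A\md)$ is fully faithful, and $\CW_{\nu\to\nu'}$ exists.
\item The functor $\CW_{\nu\to\nu'}$ is an equivalence {\it if and only if} $X^\nu=X^{\nu'}$.
\item We have $\CW_{\nu\to\nu''}\cong\CW_{\nu'\to\nu''}\circ\CW_{\nu\to\nu'}$ whenever $Y_\nu\cap Y_{\nu''}\subset Y_{\nu'}$.
\end{itemize}
Thus $\A$ may have infinite homological dimension, the fixed loci may have positive dimension, and the modules need not be holonomic. It follows that the action of the Deligne groupoid extends over the walls to a perverse schober in the sense of Bondal, Kapranov and Schechtman \cite{BKS}, see Corollary \ref{Cor:schober}. When $X^\nu$ is a point, we also obtain a substitute for Ringel duality valid for all quantizations. It shows that $\OCat_\nu$ is always the module category of a Gorenstein algebra, see Proposition \ref{Prop:isolated}.

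The proofs use neither standard objects nor deformation of the parameter. We quantize the \v{C}ech complex computing local cohomology along $Y_\nu$. This gives a complex of bimodules $K_\nu$ representing the right adjoint of the inclusion of $D^b(\OCat_\nu)$. The relations come from a suitable choice of the \v{C}ech covering, and they reduce invertibility to the case $\nu'=-\nu$. That case is modelled on the equivalence between torsion and complete modules, \cite{GM,DG}; see \cite{Y} for commutative graded rings. For central reductions of $U(\mathfrak g)$, the invertibility of the long intertwining functor and its relation to completion are treated by Chen, Gaitsgory and Yom Din in \cite{CGY}, using group actions and the flag variety. The full embedding is deduced from a bound on the supports of the cohomology of $K_\nu$.

Section \ref{S_geom} contains the geometric input, and Section \ref{S_O} the basic properties of the categories $\OCat_\nu$. In Section \ref{S_loc} we construct $K_\nu$ and the adjoint functors. The full embedding is proved in Section \ref{S_embed}. The results on cross-walling functors are stated and proved in Section \ref{S_CW}.

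\section{Symplectic singularities and torus actions}\label{S_geom}
\subsection{Setting}
Let $\A=\bigcup_{i\geqslant0}\A_{\leqslant i}$ be a filtered algebra with $\A_{\leqslant 0}=\C$ and $[\A_{\leqslant i},\A_{\leqslant j}]\subset\A_{\leqslant i+j-d}$ for some $d>0$. We assume that the Poisson algebra $B:=\gr\A$ is finitely generated, and write $X$ for the reduced variety of $\Spec B$ and $0\in X$ for its vertex. Consider two conditions.
\begin{itemize}
\item[(F)] $X$ has finitely many symplectic leaves: it is a finite disjoint union of smooth connected locally closed subvarieties whose tangent spaces are spanned by the Hamiltonian vector fields.
\item[(S)] $B=\C[X]$ and $X$ is a symplectic singularity: it is normal, the bracket comes from a symplectic form $\omega$ on the smooth locus, and $\omega$ extends to a regular form on a resolution of singularities.
\end{itemize}
Condition (S) implies (F) by \cite[Theorem 2.3]{Ka}. It also implies that $X$ has rational Gorenstein singularities, \cite[Proposition 1.3]{Be}. {\it We assume (F) throughout, and say explicitly when (S) is used.} Note that (F) is inherited by the nonzero quotients of $\A$.

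Fix a Hamiltonian action of $T$ on $\A$. We regard the character lattice $\Lambda$ as a subset of $\tf^*$ and one-parameter subgroups as elements of $\tf$; their real span is $\tf_\R$. The word ``graded'' means $\Lambda$-graded. An element of $B$ is {\it bihomogeneous} if it is homogeneous both for $\Lambda$ and for the filtration degree.

Let $V=\bigoplus_{\alpha}V_\alpha$ be a graded space. When $\nu$ is fixed, we put $V^j:=\bigoplus_{\alpha(\nu)=j}V_\alpha$ and call $j$ the $\nu$-weight. The notation $V^{\geqslant j},V^{>j}$ has the obvious meaning.

The locus $Y_\nu=\{x\mid\lim_{t\to0}\nu(t)x\text{ exists}\}$ is the zero set of $B^{>0}$, and $X^\nu=Y_\nu\cap Y_{-\nu}$. The quotient map $q:X\to\Spec B^0$ identifies $X^\nu$ with the zero set of $\sum_{j>0}B^{-j}B^j$. It restricts to the limit maps $\pi_\pm:Y_{\pm\nu}\to X^\nu$.

\subsection{Walls}
A hyperplane in $\tf_\R$ is a {\it wall} if its complexification is the Lie algebra of the stabilizer of a point of $X$. There are finitely many walls, and they are rational. They divide $\tf_\R$ into relatively open cones called {\it faces}. By a {\it half-space} we mean a closed half-space bounded by a wall.

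\begin{Lem}\label{Lem:walls}
Let $\nu,\nu',\nu''$ be one-parameter subgroups.
\begin{enumerate}
\item If every half-space containing $\nu$ and $\nu''$ contains $\nu'$, then $Y_\nu\cap Y_{\nu''}\subset Y_{\nu'}$.
\item If $\nu'$ lies in the closure of the face of $\nu$, then $Y_\nu\subset Y_{\nu'}$.
\item We have $X^\nu=X^{\nu'}$ if and only if $\nu,\nu'$ lie on the same walls.
\end{enumerate}
\end{Lem}
\begin{proof}
All three claims follow once we show that, for $x\in X$, the set of $\nu$ with $x\in Y_\nu$ is cut out by half-spaces. Choose bihomogeneous generators of $B$ of positive degree. Let $f_1,\ldots,f_s$ be those not vanishing at $x$, with weights $\alpha_i$ and degrees $d_i$. Then $x\in Y_\nu$ if and only if $\alpha_i(\nu)\leqslant0$ for all $i$.

The vectors $(\alpha_i,d_i)$ span a pointed cone, so it suffices to impose the inequalities coming from its extremal rays. Given such a ray, the closure of $(T\times\C^\times)x$ contains a point at which the nonvanishing generators are exactly the $f_i$ on that ray. If their weights $\alpha_i$ are nonzero, the stabilizer of this point has Lie algebra $\ker\alpha_i$. So $\ker\alpha_i$ is a wall.
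\end{proof}

\subsection{A dimension estimate}
Fix $\nu$ and set $Z_i:=\{z\in X^\nu\mid\dim\pi_-^{-1}(z)\geqslant i\}$. Every component of $\pi_-^{-1}(z)$ contains $z$, so $Z_i$ is closed by the semicontinuity of fiber dimension.

\begin{Lem}\label{Lem:dim}
Assume (S). Then $\codim_X\pi_+^{-1}(Z_i)\geqslant i$, and the fibers of $\pi_\pm$ have dimension at most $\frac12\dim X$.
\end{Lem}
\begin{proof}
We use a theorem of Kebekus, \cite[Theorems 1.3 and 5.2]{Ke}: reflexive differential forms can be pulled back along arbitrary morphisms between varieties with klt singularities, compatibly with composition and with the usual pull-back on smooth loci. It applies to $X$, since rational Gorenstein singularities are klt.

{\it Step 1}. We check that the pull-back $\omega_L$ of $\omega$ to a leaf $L$ is nondegenerate. Take a resolution $\rho:\tilde X\to X$ to which all vector fields lift, \cite[Corollary 4.7]{GKK}. For $f\in B$, the lift $\tilde v_f$ of the Hamiltonian field $v_f$ satisfies $\rho^*\omega(\tilde v_f,\cdot)=\rho^*df$. It preserves the ideal of $\rho^{-1}(\overline L)$, so it is tangent to the reduced irreducible components of this preimage. Restrict the equality to a smooth open subset $E\subset\rho^{-1}(L)$ of a component dominating $L$. Since $\rho^*\omega|_E$ is the pull-back of $\omega_L$ and $E\to L$ is generically smooth, we get $\omega_L(v_f,\cdot)=df|_L$. The forms $df|_L$ span the cotangent spaces, so $\omega_L$ is nondegenerate.

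{\it Step 2}. Let $p:W\to Y_\nu$ be a morphism with $W$ smooth. The map $(t,w)\mapsto\nu(t)p(w)$ extends to $\C\times W\to X$. The pull-back of $\omega$ under this map is regular and invariant under dilations of $t$, so it comes from $W$. Restricting to $t=1$ and $t=0$ gives $p^*\omega=(\pi_+p)^*\omega$. The same holds for $Y_{-\nu}$ and $\pi_-$.

{\it Step 3}. By Step 2, the fibers of $\pi_\pm$ meet every leaf in an isotropic subvariety. This gives the second claim. Similarly, $Y_\nu\times_{X^\nu}Y_{-\nu}$ meets each product of leaves $L\times L'$ in a subvariety isotropic for $(\omega_L,-\omega_{L'})$. So this fiber product has dimension at most $\dim X$. Its projection to $Y_\nu$ has fibers of dimension at least $i$ over $\pi_+^{-1}(Z_i)$, and the first claim follows.
\end{proof}

\subsection{Local cohomology}
\begin{Lem}\label{Lem:comm}
The graded modules $H^i_{Y_\nu}(B)$ have the following properties.
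\begin{enumerate}
\item $H^i_{Y_\nu}(B)^j$ is finitely generated over $B^0$, and is zero for $j\gg0$.
\item Its support in $\Spec B^0$ lies in $Z_i$.
\item Assume (S), and let $\eta\in\Spec B^0$ be the generic point of a component of $X^\nu$. Then $H^i_{Y_\nu}(B)_\eta\neq0$ for exactly one $i$. If $X^\nu=\{0\}$, then $H^i_{Y_\nu}(B)=0$ for $i\neq\frac12\dim X$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), write $B$ as a quotient of a polynomial ring $P=\C[x,y,w]$, where $x,y,w$ are groups of variables of positive, negative and zero $\nu$-weight. Then $H^i_{Y_\nu}(B)=H^i_{(x)}(B)$. The local cohomology of $P$ has a basis of monomials $x^{-a}y^bw^c$ with $a>0$ and $b,c\geqslant0$. So its $\nu$-weight spaces are finite over $\C[w]$ and vanish in positive weights. Now take a finite homogeneous free resolution of $B$ over $P$.

We turn to (2). Each class is killed by a power of the ideal $BB^{>0}$, so the support lies in $X^\nu$. Take $z\in X^\nu$ with maximal ideal $\m\subset B^0$, and put $e:=\dim\pi_-^{-1}(z)$. Choose $\nu$-homogeneous $g_1,\ldots,g_e\in B^{>0}$ whose only common zero on the cone $\pi_-^{-1}(z)$ is $z$, and set $\bar B:=B/(g_1,\ldots,g_e)$. By the Hilbert--Mumford criterion, $q^{-1}(z)=\pi_+^{-1}(z)\cup\pi_-^{-1}(z)$. Hence the elements of positive $\nu$-weight in $\bar B/\m\bar B$ are nilpotent, and $\bar B^j=\m\bar B^j$ for $j\gg0$. Each $\bar B^j$ is finite over $B^0$, so $\bar B^j_\m=0$ for $j\gg0$ by Nakayama's lemma. Thus $g_1,\ldots,g_e$ define $Y_\nu$ set-theoretically in $\Spec B_\m$, and $H^i_{Y_\nu}(B)_\m=0$ for $i>e$.

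For (3), let $e$ be maximal with $\eta\in Z_e$. By (2), the localization vanishes for $i>e$. By Lemma \ref{Lem:dim}, the ideal $B_\eta B^{>0}$ has height at least $e$. As $B$ is Cohen--Macaulay, the localization vanishes for $i<e$. The ideal is proper, so its local cohomology is not identically zero. If $X^\nu=\{0\}$, the surviving degree satisfies $\codim Y_\nu\leqslant i\leqslant\dim Y_{-\nu}$, and Lemma \ref{Lem:dim} gives $i=\frac12\dim X$.
\end{proof}

\section{Categories $\mathcal{O}$}\label{S_O}
\subsection{Cartan subquotient}
Fix $\nu$ and put $h:=\Phi(\nu)$. The next lemma, an analog of the existence of a $b$-function, is the only place where (F) is used directly.

\begin{Lem}\label{Lem:b}
There is a nonzero polynomial $b$ with $b(h)\in\sum_{j>0}\A^{-j}\A^j$.
\end{Lem}
\begin{proof}
The element $h$ is central in the Cartan subquotient $\A^0/\sum_{j>0}\A^{-j}\A^j$. The associated graded $R$ of this algebra is a Poisson quotient of $B^0/\sum_{j>0}B^{-j}B^j$. It is enough to show that the Poisson center of $R$ is finite dimensional.

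A Poisson prime $\p\subset R$ defines an irreducible subvariety $W\subset X^\nu$ to which the fields $v_f$, $f\in B^0$, are tangent. A general point $z\in W$ has a neighborhood in $W$ contained in a single leaf $L$. At $z$ these fields span $(T_zL)^0\supset T_zW$. So a rational function on $W$ killed by all of them is constant.

Associated primes are stable under derivations, \cite{Se}. If $\p$ is a maximal associated prime of $R$, its annihilator is therefore a nonzero Poisson ideal, and it is torsion free over $R/\p$. By Noetherian induction, $R$ has a finite filtration by Poisson ideals in which every quotient $Q$ is torsion free over $R/\p$ for some Poisson prime $\p$.

Consider $\C$-linearly independent elements of $Q$ killed by all Hamiltonian derivations. They remain independent over the fraction field of $R/\p$. Indeed, normalize a coefficient of a shortest relation to be $1$ and differentiate; all coefficients turn out to be constants. So such elements form a space of dimension at most the rank of $Q$. The lemma follows.
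\end{proof}

A left or right module is {\it $\nu$-torsion} if each of its elements is killed by $\A^{\geqslant k}$ for some $k$. This is equivalent to the local nilpotence of $\A^{>0}$, as one sees by spanning $\A$ with ordered monomials in homogeneous generators.

\begin{Cor}\label{Cor:b}
There are $c\in\R$ and nonzero polynomials $b_k$, $k\geqslant1$, whose roots have real part at most $c$, such that $b_k(h)$ kills every vector of a left module that is killed by $\A^{\geqslant k}$. After enlarging $c$, the element $h$ acts locally finitely, with eigenvalues of real part at most $c$, both on $\nu$-torsion left modules and on $(-\nu)$-torsion right modules.
\end{Cor}
\begin{proof}
Define $b_k(x):=b(x)\prod_{0<j<k}b_{k-j}(x+j)$. If $\A^{\geqslant k}v=0$, then $\A^jv$ is killed by $\A^{\geqslant k-j}$. By induction, the vector $\prod_{0<j<k}b_{k-j}(h+j)v$ is killed by $\A^{>0}$, hence by $b(h)$. For right modules, apply this to $\A^{opp}$, $-\Phi$ and $-\nu$.
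\end{proof}

\subsection{Graded modules and monodromy}
Let $\Gr$ be the category of all graded $\A$-modules and $D(\Gr)$ its unbounded derived category. We write $M\sh{\alpha}$ for $M$ with all weights raised by $\alpha$. For graded objects, $\Hom$ and $\Ext$ are taken in $D(\Gr)$ unless another category is indicated.

For a finitely generated $M\in\Gr$, let $\Supp M\subset X$ be the support of $\gr M$ for a good filtration by graded subspaces. The following conditions are equivalent: $M$ is $\nu$-torsion; $\Supp M\subset Y_\nu$; the $\nu$-weights of $M$ are bounded above. Indeed, if $\A^{\geqslant k}$ kills a set of homogeneous generators, then $B^{\geqslant k}$ kills the corresponding $\gr M$. If the generators of $B$ of positive $\nu$-weight act nilpotently on $\gr M$, then its $\nu$-weights are bounded above. The remaining implication is clear. In particular, the graded $\nu$-torsion modules form a Serre subcategory depending only on $Y_\nu$.

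For $\xi\in\tf$, define the {\it monodromy} operator on a graded module by
$$\mu_\xi(v):=\Phi(\xi)v-\alpha(\xi)v,\qquad v\in M_\alpha.$$
These operators are $\A$-linear and commute with all morphisms. So they act on all objects and Hom spaces of $D(\Gr)$. If a polynomial in them is invertible on $M$ and nilpotent on $N$, then $\Hom(M,N)=\Hom(N,M)=0$. If it is nilpotent on two terms of a distinguished triangle, it is nilpotent on the third, with order at most the sum of the two orders.

For $\chi\in\tf^*$, let $\OCat^\chi_\nu\subset\Gr$ consist of the finitely generated $\nu$-torsion modules on which all $\mu_\xi-\chi(\xi)$ are nilpotent. Let
$$\D^\chi_\nu\subset D(\Gr),\qquad \D_\nu\subset D^b(\A\md)$$
be the full subcategories of bounded complexes with cohomology in $\OCat_\nu^\chi$ and in $\OCat_\nu$, respectively. For $\nu=0$ the torsion condition is empty, so $\D_\nu\subset\D_0$.

\begin{Lem}\label{Lem:blocks}
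Forgetting the grading gives equivalences $\bigoplus_\chi\OCat_\nu^\chi\cong\OCat_\nu$ and $\bigoplus_\chi\D^\chi_\nu\cong\D_\nu$, where $\chi$ runs over representatives of $\tf^*/\Lambda$.
\end{Lem}
\begin{proof}
A module in $\OCat_\nu$ decomposes according to the classes of its $\Phi(\tf)$-eigenvalues modulo $\Lambda$. Grade the summand of class $\chi$ by placing the generalized $(\chi+\alpha)$-eigenspace in weight $\alpha$. For $M\in\D_\nu^\chi$ and $N\in\D_\nu^{\chi'}$, the ungraded Hom space is $\bigoplus_\alpha\Hom(M,N\sh\alpha)$. Since $N\sh\alpha\in\D_\nu^{\chi'-\alpha}$, only $\chi=\chi'$ and $\alpha=0$ can contribute. So both functors are fully faithful. Their images contain $\OCat_\nu$, which generates $\D_\nu$.
\end{proof}

Whenever $\nu$ and $\chi$ are fixed, we use the notation
\begin{equation}\label{eq:un}
u:=\mu_\nu-\chi(\nu),\qquad n:=\text{a positive integer with }n+\operatorname{Re}\chi(\nu)>c.
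\end{equation}

\begin{Lem}\label{Lem:uniform}
There are $n',k>0$, depending only on $\nu,\chi$, with the following property. If $M\in\Gr$ is $\nu$-torsion and $u$ is locally nilpotent on $M$, then $M^{\geqslant n}=0$, the module $M$ is generated by $M^{\geqslant-n'}$, and $u^kM=0$.
\end{Lem}
\begin{proof}
The only eigenvalue of $h$ on $M^j$ is $\chi(\nu)+j$, so Corollary \ref{Cor:b} gives $M^{\geqslant n}=0$. Choose $n'$ so that $b(\chi(\nu)+j)\neq0$ for $j<-n'$. For such $j$ we get $M^j=b(h)M^j\subset\A M^{>j}$, and the second claim follows by descending induction. Finally, $M^{\geqslant-n'}$ is killed by $\A^{\geqslant n+n'}$, hence by $b_{n+n'}(h)$. So we can take $k$ at least $\deg b_{n+n'}$.
\end{proof}

\section{Quantized local cohomology}\label{S_loc}
\subsection{Microlocalization}
We need a graded version of algebraic microlocalization, \cite{AVV}. Let $\A_\hbar$ be the Rees algebra of $\A$, graded by $\Z\times\Lambda$. Let $f\in B$ be bihomogeneous. A bihomogeneous lift of $f$ is ad-nilpotent in $\A_\hbar/(\hbar^k)$, so its powers form an Ore set. As $\hbar$ is nilpotent, the localization inverts every element whose image in $B_f$ is invertible. In particular it does not depend on the lift.

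Take the inverse limit of these localizations in the category of $\Z\times\Lambda$-graded algebras. By the exactness of localization, the limit has no $\hbar$-torsion and reduces to $B_f$ modulo $\hbar$. Setting $\hbar=1$ gives a graded algebra $\A_f$ with an exhaustive $\Z$-filtration. It has the following properties.
\begin{itemize}
\item $\gr\A_f=B_f$, and each weight space $(\A_f)_\alpha$ is complete and separated.
\item There are compatible homomorphisms $\A\to\A_f\to\A_{fg}$.
\item $[\Phi(\xi),a]=\alpha(\xi)a$ for $a\in(\A_f)_\alpha$.
\end{itemize}
The last property holds because derivations extend uniquely to Ore localizations.

We will repeatedly use the following fact, proved by successive approximation.
\begin{itemize}
\item[($*$)] A filtered complex of vector spaces with exhaustive, complete and separated filtrations is exact wherever its associated graded is exact.
\end{itemize}

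\begin{Lem}\label{Lem:micro}
The functor $\A_f\otimes_\A\bullet$ is exact on $\Gr$ and commutes with monodromy. If $f$ vanishes on $Y_\nu$, it kills all graded $\nu$-torsion modules. The exactness and vanishing claims also hold for right modules.
\end{Lem}
\begin{proof}
We may assume that the module $M$ is finitely generated. Choose a resolution $P$ by finitely generated free graded filtered modules such that $\gr P$ resolves $\gr M$. Then $\gr(\A_f\otimes_\A P)$ resolves $(\gr M)_f$. Applying ($*$) to each weight space, we see that the higher Tor groups vanish, and that $\A_f\otimes_\A M=0$ if $(\gr M)_f=0$. The last property in the list above gives $\mu_\xi(a\otimes v)=a\otimes\mu_\xi(v)$.
\end{proof}

\subsection{The complex $K_\nu$}
Choose bihomogeneous $f_1,\ldots,f_r\in B$ with common zero set $Y_\nu$. Define a complex of graded bimodules in degrees $0,\ldots,r$ by
$$K_\nu:=\Big[\A\to\bigoplus_i\A_{f_i}\to\bigoplus_{i<j}\A_{f_if_j}\to\cdots\to\A_{f_1\cdots f_r}\Big].$$
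There is a natural map $K_\nu\to\A$. Its cone is a finite extension of shifts of bimodules $\A_f$, where $f$ is a nonempty product of the $f_i$. The complex $\gr K_\nu$ computes $H^\bullet_{Y_\nu}(B)$.

\begin{Lem}\label{Lem:K}
The cohomology of $K_\nu$ has the following properties.
\begin{enumerate}
\item Its $\nu$-weights are bounded above. So it is $\nu$-torsion on both sides.
\item The induced filtration on the left $\A^0$-module $H^i(K_\nu)^j$ is good, and $\gr H^i(K_\nu)^j$ is supported on $Z_i$.
\item Under (S), the supports of the modules $\gr H^i(K_\nu)^j$ cover $X^\nu$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $V$ be the part of $K_\nu$ of $\nu$-weight $j$. By Lemma \ref{Lem:comm}(1), the cohomology of $\gr V$ is finite over $B^0$, so it vanishes in very negative filtration degrees. By ($*$), applied to each $T$-weight space, $V_{\leqslant s}$ is acyclic for $s\ll0$. Hence the filtration on $H^\bullet(V)$ is bounded below, and the spectral sequence with first page $H^\bullet_{Y_\nu}(B)^j$ converges to $\gr H^\bullet(V)$.

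Its differentials are $B^0$-linear. As the first page is Noetherian, only finitely many of them are nonzero. Claims (1) and (2) now follow from Lemma \ref{Lem:comm}(1),(2). After localization at the generic point of a component of $X^\nu$, all differentials vanish by Lemma \ref{Lem:comm}(3), and the first page is nonzero for some $j$. This proves (3).
\end{proof}

\subsection{The right adjoint}
Put $\Gamma_\nu:=K_\nu\otimes_\A\bullet$. This is an endofunctor of $D(\Gr)$ commuting with direct sums and with monodromy. It comes with a morphism $\Gamma_\nu\to\operatorname{id}$.

\begin{Prop}\label{Prop:right}
The functor $\Gamma_\nu$ is right adjoint to the inclusion into $D(\Gr)$ of the complexes with $\nu$-torsion cohomology. In particular, it does not depend on the choice of $f_1,\ldots,f_r$. It maps $\D_0^\chi$ to $\D_\nu^\chi$.
\end{Prop}
\begin{proof}
The objects $\A\sh\alpha$ generate $D(\Gr)$ under shifts, cones and direct sums. So $\Gamma_\nu M$ always has $\nu$-torsion cohomology, by Lemma \ref{Lem:K}(1). Suppose $N$ has $\nu$-torsion cohomology and $f$ vanishes on $Y_\nu$. Then $\A_f\otimes_\A N$ is acyclic, so $\Hom(N,\A_f\otimes_\A M)=0$ by extension of scalars. Hence $\Hom(N,\Gamma_\nu M)=\Hom(N,M)$.

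Now take $M\in\OCat_0^\chi$. The complex $\Gamma_\nu M$ lies in degrees $0,\ldots,r$, and all $\mu_\xi-\chi(\xi)$ are nilpotent on it. Resolve $M$ by finitely generated free modules and use Lemma \ref{Lem:K}(2). We see that the $\nu$-weight spaces of $H^i(\Gamma_\nu M)$ are finitely generated over the Noetherian algebra $\A^0$. By Lemma \ref{Lem:uniform}, finitely many of them generate $H^i(\Gamma_\nu M)$.
\end{proof}

The next lemma says that modules supported on $Y_\nu$ are complete along $Y_{-\nu}$.

\begin{Lem}\label{Lem:complete}
Let $E\in D(\Gr)$ be bounded above, and suppose that each $H^i(E)$ has $\nu$-weights bounded above. Then $\Hom(M,E)\to\Hom(\Gamma_{-\nu}M,E)$ is bijective for all $M\in D(\Gr)$.
\end{Lem}
\begin{proof}
It is enough to treat the shifts of the objects $\A\sh\alpha$. So we need $\Hom(\A_f\sh\alpha,E[i])=0$ for all $i$, when $f$ vanishes on $Y_{-\nu}$. Since $E$ is the homotopy limit of its bounded truncations, we may assume that $E$ is a module.

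Its graded dual $E^\vee$ is a right module with $\nu$-weights bounded below, so it is $(-\nu)$-torsion. By Lemma \ref{Lem:micro}, $E^\vee\otimes^L_\A\A_f=0$. Dualizing gives $\Ext^\bullet(\A_f\sh\alpha,E^{\vee\vee})=0$. Now $E$ embeds into $E^{\vee\vee}$, and the cokernel again has $\nu$-weights bounded above. The required vanishing follows by induction on $i$, for all such modules $E$ at once.
\end{proof}

\subsection{The left adjoint}
Fix $\nu,\chi$ and recall the notation (\ref{eq:un}).

\begin{Lem}\label{Lem:trunc}
Let $M$ be a bounded complex of graded modules with finitely generated cohomology. There is a distinguished triangle $F\to M\to L\to F[1]$ with the following properties.
\begin{enumerate}
\item Each $H^i(L)$ is finitely generated with $\nu$-weights less than $n$. It vanishes above the top cohomological degree of $M$.
\item $\Hom(F,E)=0$ whenever the cohomology of $E$ has $\nu$-weights less than $n$.
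\item The operator $u$ is an automorphism of $\Gamma_{-\nu}F$.
\item For $\alpha\in\Lambda$, put $U^i:=\Hom(K_{-\nu}\sh\alpha,\Gamma_{-\nu}F[i])$. There is an exact sequence, compatible with $u$,
$$U^i\to\Hom(K_{-\nu}\sh\alpha,M[i])\to H^i(L)_\alpha\to U^{i+1}.$$
\end{enumerate}
\end{Lem}
\begin{proof}
We build $F$ by descending induction as a complex of finite sums of modules $\A\sh\beta$ with $\beta(\nu)\geqslant n$. Suppose its terms in degrees above $i$ have been chosen so that the cone has no $\nu$-weights $\geqslant n$ in its cohomology of degrees above $i$. Let $H$ be the $i$th cohomology of this cone. The submodule $\A H^{\geqslant n}$ has finitely many homogeneous generators in $H^{\geqslant n}$. Lift them to cocycles, and take the free module on these cocycles as the $i$th term of $F$. This replaces $H$ by $H/\A H^{\geqslant n}$ and does not change the higher cohomology. The resulting triangle satisfies (1).

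The complex $F$ is built from the $\A\sh\beta$ with $\beta(\nu)\geqslant n$ by shifts, cones and direct sums. So it suffices to check (2) and (3) for these modules. Property (2) is clear. On $\Gamma_{-\nu}\A\sh\beta=K_{-\nu}\sh\beta$, the operator $u$ is the right multiplication by $h-\beta(\nu)-\chi(\nu)$. The cohomology of $K_{-\nu}$ is a $(-\nu)$-torsion right module. By Corollary \ref{Cor:b} and the choice of $n$, this operator is invertible on it.

Finally, $H^i(L)_\alpha=\Hom(\A\sh\alpha,L[i])=\Hom(K_{-\nu}\sh\alpha,L[i])$ by Lemma \ref{Lem:complete}, while $U^i=\Hom(K_{-\nu}\sh\alpha,F[i])$ by Proposition \ref{Prop:right}. This gives (4).
\end{proof}

\begin{Prop}\label{Prop:left}
The inclusion $\D_\nu^\chi\hookrightarrow\D^\chi_0$ has a left adjoint $\mathsf L_\nu$. It has bounded cohomological amplitude and commutes with monodromy. For $M\in\D_0^\chi$, the unit induces an isomorphism $\Gamma_{-\nu}M\xrightarrow{\sim}\Gamma_{-\nu}\mathsf L_\nu M$.
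\end{Prop}
\begin{proof}
Apply Lemma \ref{Lem:trunc} to $M$. By (2), $\Hom(L,L)=\Hom(M,L)$. Hence the operators $\mu_\xi-\chi(\xi)$ are nilpotent on $L$, and then also on $F$. So $u$ is both nilpotent and invertible on $\Gamma_{-\nu}F$, which forces $\Gamma_{-\nu}F=0$.

Now (4) gives $H^i(L)_\alpha=\Hom(K_{-\nu}\sh\alpha,M[i])$. If $K_{-\nu}$ lies in degrees $\leqslant r$ and $M$ in degrees $\geqslant a$, this vanishes for $i<a-r$. Together with (1), this shows that $L\in\D^\chi_\nu$ and bounds the amplitude. By Lemma \ref{Lem:uniform} and (2), $\Hom(L,E)=\Hom(M,E)$ for all $E\in\D_\nu^\chi$. So $\mathsf L_\nu M:=L$ is a left adjoint. It commutes with monodromy because the unit $M\to L$ does.
\end{proof}

By Lemma \ref{Lem:blocks}, we obtain left and right adjoints of $\D_\nu\hookrightarrow\D_0$. They are again denoted by $\mathsf L_\nu$ and $\Gamma_\nu$. Statements about them may be checked for each $\chi$ separately.

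\section{The full embedding}\label{S_embed}
\subsection{Main result}
Throughout this section we assume (S).

\begin{Thm}\label{Thm:embed}
For every $\nu$, the natural functor $D^b(\OCat_\nu)\to D^b(\A\md)$ is fully faithful, with essential image $\D_\nu$.
\end{Thm}

We will construct projective objects as summands of truncated free modules, as in \cite[Section 2.4]{GGOR}. The point is to show that they have no higher extensions with objects of $\OCat_\nu$ in the category of all modules.

\subsection{Ext vanishing}
\begin{Lem}\label{Lem:grade}
We have $\Hom(K_\nu\sh\alpha,\A\sh\beta[i])=0$ for all $\nu,\alpha,\beta$ and all $i<0$.
\end{Lem}
\begin{proof}
It is enough to show that $\Ext^k(H,\A\sh\gamma)=0$ for $H:=H^p(K_\nu)$, all $k<p$ and all $\gamma$. By Lemma \ref{Lem:K}, the $\A^0$-module $H^{\geqslant-s}$ has a good filtration whose associated graded is supported on $Z_p$. It generates a good filtration on the $\nu$-torsion module $M_s:=\A H^{\geqslant-s}$. Hence
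$$\Supp M_s\subset q^{-1}(Z_p)\cap Y_\nu=\pi_+^{-1}(Z_p).$$
This locus has codimension at least $p$ by Lemma \ref{Lem:dim}. Since $B$ is Cohen--Macaulay, $\Ext^k_B(\gr M_s,B)=0$ for $k<p$. A filtered free resolution then gives $\Ext^k(M_s,\A\sh\gamma)=0$ for $k<p$. Finally, $H$ is the increasing union of the $M_s$, and the Milnor exact sequence gives the same vanishing for $H$.
\end{proof}

\subsection{Projective objects}
Fix $\nu,\chi$. Let $\Cat\subset\Gr$ be the category of finitely generated $\nu$-torsion modules on which $u$ is nilpotent. It contains $\OCat_\nu^\chi$ as a Serre subcategory.

\begin{Prop}\label{Prop:proj}
For $\beta\in\Lambda$ there is a morphism $\A\sh\beta\to P_\beta$, with $P_\beta\in\Cat$, such that
\begin{enumerate}
\item $\Hom(P_\beta,N)=N_\beta$ and $\Ext^i(P_\beta,N)=0$ for all $N\in\Cat$ and $i>0$,
\item $u$ is an automorphism of the cone of $K_{-\nu}\sh\beta\to\Gamma_{-\nu}P_\beta$.
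\end{enumerate}
\end{Prop}
\begin{proof}
Apply Lemma \ref{Lem:trunc} to $M=\A\sh\beta$. Each $H^i(L)$ is finitely generated and $\nu$-torsion. By Corollary \ref{Cor:b}, a nonzero polynomial in $u$ kills it. So it is a direct sum of a module in $\Cat$ and a module on which $u$ is invertible.

For $i<0$, Lemma \ref{Lem:grade} for $-\nu$ and Lemma \ref{Lem:trunc}(4) give an embedding $H^i(L)_\alpha\hookrightarrow U^{i+1}$. Thus $u$ is injective on $H^i(L)$, and the summand in $\Cat$ is zero. Also $H^i(L)=0$ for $i>0$.

Let $P_\beta$ be the summand of $H^0(L)$ lying in $\Cat$. Then $u$ is an automorphism of the cone of $L\to P_\beta$. Together with Lemma \ref{Lem:trunc}(3), this proves (2). For $N\in\Cat$ it also gives
$$\Hom(P_\beta,N[i])=\Hom(L,N[i])=\Hom(\A\sh\beta,N[i]),$$
where the second equality uses Lemmas \ref{Lem:uniform} and \ref{Lem:trunc}(2). This proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:embed}}
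By Proposition \ref{Prop:proj}(1), the $P_\beta$ are projective in $\Cat$, and every object of $\Cat$ has a resolution by finite sums of them. Such a resolution computes Ext groups to objects of $\Cat$ both in $\Cat$ and in $\Gr$. So $D^b(\Cat)\to D(\Gr)$ is fully faithful.

To treat $D^b(\OCat^\chi_\nu)\to D^b(\Cat)$ we use the standard criterion \cite[Theorem 13.2.8]{KS}. It says that this functor is fully faithful if, for every inclusion $N\subset M$ with $N\in\OCat_\nu^\chi$ and $M\in\Cat$, some morphism from $M$ to an object of $\OCat^\chi_\nu$ is injective on $N$.

Put $w:=\mu_\xi-\chi(\xi)$. Since $M$ is Noetherian, $w^kM\cap\ker w^k=0$ for $k\gg0$. Also $N\subset\ker w^k$ for $k\gg 0$. So $N$ embeds into $M/w^kM$. Doing this successively for $\xi$ in a basis of $\tf$ produces the required morphism.

Thus $D^b(\OCat_\nu^\chi)\cong\D_\nu^\chi$ for all $\chi$, and Lemma \ref{Lem:blocks} gives the theorem. \qed

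\section{Cross-walling functors}\label{S_CW}
\subsection{Definition}
For arbitrary $\nu,\nu'$, set
$$\CW_{\nu\to\nu'}:=\mathsf L_{\nu'}|_{\D_\nu}:\D_\nu\to\D_{\nu'},\qquad \CW^*_{\nu\to\nu'}:=\Gamma_\nu|_{\D_{\nu'}}:\D_{\nu'}\to\D_\nu.$$
The second functor is right adjoint to the first. Under (S), Theorem \ref{Thm:embed} identifies $\D_\nu$ with $D^b(\OCat_\nu)$, and $\CW_{\nu\to\nu'}$ satisfies (\ref{eq:CW}). The unit $\operatorname{id}\to\mathsf L_{\nu'}$ gives a morphism
\begin{equation}\label{eq:comp}
\CW_{\nu\to\nu''}\to\CW_{\nu'\to\nu''}\circ\CW_{\nu\to\nu'}.
\end{equation}

\subsection{Main results}
\begin{Thm}\label{Thm:main}
Let $\nu,\nu',\nu''$ be any one-parameter subgroups of $T$.
\begin{enumerate}
\item If $Y_\nu\cap Y_{\nu''}\subset Y_{\nu'}$, then (\ref{eq:comp}) is an isomorphism.
\item If $X^\nu=X^{\nu'}$, then $\CW_{\nu\to\nu'}:\D_\nu\to\D_{\nu'}$ is an equivalence.
\item Under (S), the functor $\CW_{\nu\to\nu'}:D^b(\OCat_\nu)\to D^b(\OCat_{\nu'})$ is an equivalence if and only if $X^\nu=X^{\nu'}$.
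\end{enumerate}
\end{Thm}

Parts (1) and (2) need only (F). We do not know whether Theorem \ref{Thm:embed} holds in that generality.

\begin{Rem}
Here is how to recover \cite[Theorem 7.3]{L}. The categories of sheaves considered there are equivalent to $\OCat_\nu\subset\A\md$ for a suitable quantization $\A$ of $X$, see \cite[Sections 2.3 and 4.3]{L}. The functors agree with ours by (\ref{eq:CW}). A subgroup $\nu$ that is generic in the sense of \cite{L} has $X^\nu=\{0\}$, so (2) applies. For the same reason, each of our walls is a wall in the sense of \cite{L}. A generic triple $\nu,\nu',\nu''$ is reduced when no such wall separates $\nu'$ from both $\nu$ and $\nu''$. So Lemma \ref{Lem:walls}(1) and part (1) give the relation for reduced triples. Longer reduced sequences are handled by induction.
\end{Rem}

For a face $C$, put $\mathcal E_C:=\D_\nu$ with $\nu\in C$. By Lemma \ref{Lem:walls}(2), this is well defined, and $\mathcal E_C\subset\mathcal E_{C'}$ if $C'\subset\overline C$. Faces $C_1,C_2,C_3$ are {\it collinear} if some segment from $C_1$ to $C_3$ meets $C_2$. A system of full subcategories of this kind is a {\it perverse schober}, \cite{BKS}, \cite[Definition 3.4]{SV}, if the following conditions hold.
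\begin{itemize}
\item The inclusions have right adjoints. They define functors $\phi_{C_1C_2}:\mathcal E_{C_1}\subset\mathcal E_{\{0\}}\to\mathcal E_{C_2}$.
\item For collinear faces, the counit gives $\phi_{C_2C_3}\phi_{C_1C_2}\cong\phi_{C_1C_3}$.
\item If $C_1,C_2$ have the same span and share a facet, then $\phi_{C_1C_2}$ is an equivalence.
\end{itemize}

\begin{Cor}\label{Cor:schober}
The categories $\mathcal E_C$ form a perverse schober on the arrangement of walls. Moreover, let $C_1,C,C_2$ be collinear with $C\subset\overline C_1\cap\overline C_2$. Then, inside $\mathcal E_C$, the right orthogonal of $\mathcal E_{C_1}$ equals the left orthogonal of $\mathcal E_{C_2}$, and vice versa.
\end{Cor}

In the terminology of \cite[Section 3.4]{SV}, the second claim says that $\mathcal E_{C_1},\mathcal E_{C_2}$ form a mutation spherical pair.

Even when $X^\nu=\{0\}$, the category $\OCat_\nu$ need not be highest weight. For the singular central reduction of $U(\mathfrak{sl}_2)$, it is $\C[x]/(x^2)\md$. The next result replaces the Ringel duality of \cite[Proposition 7.4(2)]{L} for arbitrary quantizations.

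\begin{Prop}\label{Prop:isolated}
Assume (S), and suppose that $X^\nu=X^{\nu'}=\{0\}$ and $\dim X=2m$.
\begin{enumerate}
\item If $P\in\OCat_\nu$ is projective, then $Q:=\CW^*_{-\nu\to\nu}P[m]$ lies in $\OCat_{-\nu}$, and $\CW^*_{\nu\to-\nu}Q[m]$ is an injective object of $\OCat_\nu$.
\item The category $\OCat_\nu$ is Gorenstein: its injectives have finite projective dimension, and its projectives have finite injective dimension.
\item For every primitive ideal $J\subset\A$, the categories $\OCat_\nu$ and $\OCat_{\nu'}$ have equally many simple objects with annihilator $J$.
\end{enumerate}
\end{Prop}

\subsection{Proof of (1) of Theorem \ref{Thm:main}}
Passing to right adjoints, we need to show that
\begin{equation}\label{eq:rel}
\Gamma_\nu\Gamma_{\nu'}M\xrightarrow{\sim}\Gamma_\nu M\qquad\text{for }M\in\D^\chi_{\nu''}.
\end{equation}
Let $\{f_i'\}$ be bihomogeneous equations for $Y_{\nu'}$. Let $\{g_j\}$ be the union of such systems of equations for $Y_\nu$ and for $Y_{\nu''}$. The products $f_i'g_j$ have common zero set $Y_{\nu'}\cup(Y_\nu\cap Y_{\nu''})=Y_{\nu'}$. So we may use them to construct $K_{\nu'}$.

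The cone of (\ref{eq:rel}) is then a finite extension of shifts of complexes
$$K_\nu\otimes_\A\A_f\otimes_\A M,$$
where $f$ vanishes on $Y_\nu$ or on $Y_{\nu''}$. In the second case, $\A_f\otimes_\A M$ is acyclic by Lemma \ref{Lem:micro}. In the first case, $K_\nu\otimes_\A\A_f$ is acyclic by the same lemma, because the cohomology of $K_\nu$ is $\nu$-torsion on the right. All tensor products here agree with the derived ones, so the cone is zero. \qed

\subsection{Proof of (2) of Theorem \ref{Thm:main}}
We begin with opposite subgroups.

\begin{Lem}\label{Lem:long}
For every $\nu$, the functor $\Gamma_{-\nu}:\D_\nu\to\D_{-\nu}$ is an equivalence. For $M\in\D_0$, we have $\mathsf L_\nu M=0$ if and only if $\Gamma_{-\nu}M=0$.
\end{Lem}
\begin{proof}
For $M,N\in\D_\nu^\chi$, Lemma \ref{Lem:complete} and Proposition \ref{Prop:right} give
$$\Hom(M,N)=\Hom(\Gamma_{-\nu}M,N)=\Hom(\Gamma_{-\nu}M,\Gamma_{-\nu}N).$$
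So the functor is fully faithful. By Proposition \ref{Prop:left}, $\Gamma_{-\nu}M\cong\Gamma_{-\nu}\mathsf L_\nu M$ for all $M\in\D_0^\chi$. This proves the second claim. For $M\in\D^\chi_{-\nu}$ the left side is $M$, which proves essential surjectivity.
\end{proof}

Now suppose $X^\nu=X^{\nu'}$, and put $G:=\Gamma_\nu|_{\D_{\nu'}}$. Since $Y_{-\nu'}\cap Y_{\nu'}\subset Y_\nu$, relation (\ref{eq:rel}) gives
$$\Gamma_{-\nu'}\circ G\cong\Gamma_{-\nu'}|_{\D_{\nu'}}.$$
Since $Y_\nu\cap Y_{-\nu}\subset Y_{\nu'}$, it also gives
$$G\circ\Gamma_{\nu'}|_{\D_{-\nu}}\cong\Gamma_\nu|_{\D_{-\nu}}.$$
Both right sides are equivalences by Lemma \ref{Lem:long}. So $G$ has a left and a right quasi-inverse. Therefore $G$ and its left adjoint $\CW_{\nu\to\nu'}$ are equivalences. \qed

\subsection{Proof of (3) of Theorem \ref{Thm:main}}
The ``if'' part follows from (2) and Theorem \ref{Thm:embed}. For the converse, apply the next lemma to $\CW_{\nu\to\nu'}$ and to its inverse $\CW^*_{\nu\to\nu'}$.

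\begin{Lem}
Assume (S). Suppose that for every $\chi$ there is a faithful triangulated functor $G:\D^\chi_\nu\to\D^\chi_{\nu'}$ that has bounded cohomological amplitude and commutes with monodromy. Then $X^\nu\subset X^{\nu'}$.
\end{Lem}
\begin{proof}
Call an operator {\it algebraic} if a nonzero polynomial kills it.

{\it Step 1}. Fix $\chi$ and put $u':=\mu_{\nu'}-\chi(\nu')$. By Lemma \ref{Lem:uniform}, a fixed power of $u'$ kills all of $\OCat^\chi_{\nu'}$. As $G$ has bounded amplitude, a fixed power of $u'$ kills $GM$ for all $M\in\OCat_\nu^\chi$. As $G$ is faithful, this power kills all of $\OCat_\nu^\chi$.

{\it Step 2}. We show that $\mu_{\nu'}$ is algebraic on every finitely generated graded $\nu$-torsion module $M$. Suppose not. By Noetherian induction, we may assume that it is algebraic on all proper graded quotients of $M$. Let the polynomial ring $S(\tf)$ act on $M$ by monodromy. If some $s\in S(\tf)$ were neither zero nor injective on $M$, then $sM$ and $M/sM$ would both be proper quotients, and $\mu_{\nu'}$ would be algebraic on $M$. So $M$ is torsion free over a domain $R:=S(\tf)/\p$.

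Filter $M$ as a module over $R\otimes\A$, with $R$ in degree $0$, and apply generic freeness to $\gr M$. We find a nonzero $s\in R$ such that $M_s$ is a nonzero free $R_s$-module. Choose a point $\chi\in\tf^*$ of $\Spec R_s$, with maximal ideal $\m\subset R$. Then $M/\m^kM$ lies in $\OCat_\nu^\chi$ and is faithful over $R/\m^k$. By Step 1, a fixed power of $u'$ lies in $\m^k$ for all $k$. By Krull's intersection theorem it is zero in $R$, a contradiction.

{\it Step 3}. Apply Step 2 to $\A/\A\A^{\geqslant k}$, where superscripts refer to $\nu$. We see that $\Phi(\nu')$ is algebraic in the algebra $C_k:=\A^0/(\A^0\cap\A\A^{\geqslant k})$. So its adjoint action has finitely many eigenvalues, and $\gr C_k$ has finitely many $\nu'$-weights. Thus every bihomogeneous $f\in B^0$ of nonzero $\nu'$-weight is nilpotent in $\gr C_k$.

Each $H^i(K_\nu)^j$ is a module over some $C_k$, by Lemma \ref{Lem:K}(1). So Lemma \ref{Lem:K}(3) shows that every such $f$ vanishes on $X^\nu$. Since $B^0$ surjects onto $\C[X^\nu]$, the subgroup $\nu'$ acts trivially on $X^\nu$.
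\end{proof}

\subsection{Proof of Corollary \ref{Cor:schober}}
The right adjoints are the functors $\Gamma_\nu$. Every half-space is convex and is a union of faces. So the condition on collinear faces follows from Lemma \ref{Lem:walls}(1) and (\ref{eq:rel}). The invertibility condition follows from Lemma \ref{Lem:walls}(3) and Theorem \ref{Thm:main}(2).

For the second claim, pick $\nu_1\in C_1$, $\nu\in C$ and $\nu_2\in C_2$. Let $\ker\alpha$ be a wall. If $\alpha(\nu)\neq0$, then $\alpha$ has the same sign on all three subgroups. If $\alpha(\nu)=0$, then $\alpha$ has the same sign, possibly zero, on $\nu_1$ and $-\nu_2$. By Lemma \ref{Lem:walls}, $X^{\nu_1}=X^{-\nu_2}$ and $Y_{-\nu_2}\cap Y_\nu\subset Y_{\nu_1}$.

Hence $\Gamma_{-\nu_2}M\cong\Gamma_{-\nu_2}\Gamma_{\nu_1}M$ for $M\in\D_\nu$, and $\Gamma_{-\nu_2}$ is an equivalence on $\D_{\nu_1}$. So $\Gamma_{\nu_1}M=0$ if and only if $\Gamma_{-\nu_2}M=0$. By Lemma \ref{Lem:long}, the latter is equivalent to $\mathsf L_{\nu_2}M=0$. This is the required equality of orthogonals. The other one follows by symmetry. \qed

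\subsection{Proof of Proposition \ref{Prop:isolated}}
Since $X^\nu=\{0\}$, the Cartan subquotient is finite dimensional. By \cite[Section 4.2]{L}, the finitely generated $\nu$-torsion modules then have finite length and finite dimensional generalized $h$-eigenspaces. They form a category with finitely many simples and enough projectives. In particular, $\Phi(\tf)$ is automatically locally finite on them, and $\OCat_\nu$ is the module category of a finite dimensional algebra.

We prove (1). The category $\OCat^\chi_\nu$ is now a direct summand of $\Cat$, so it is enough to consider $P=P_\beta$. By Lemma \ref{Lem:comm}(3) and ($*$), the cohomology of $K_{-\nu}$ is concentrated in degree $m$. By Proposition \ref{Prop:proj}(2), $H^i(\Gamma_{-\nu}P_\beta)$ is the generalized kernel of $u$ on $H^i(K_{-\nu}\sh\beta)$. So $Q$ is a module. For $N\in\Cat$, the same proposition gives
\begin{equation}\label{eq:inj}
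\Hom(N,\Gamma_\nu\Gamma_{-\nu}P_\beta[i])=\Hom(N,\Gamma_{-\nu}P_\beta[i])=\Hom(N,K_{-\nu}\sh\beta[i]).
\end{equation}
Compute the last space using a filtered free resolution of $N$ with finitely generated terms. The associated graded complex is a weight component of
$$R\Hom_B(\gr N,R\Gamma_{Y_{-\nu}}B)=R\Hom_B(\gr N,R\Gamma_{\{0\}}B).$$
The equality holds because $\Supp N\cap Y_{-\nu}\subset\{0\}$. As $B$ is Gorenstein, $R\Gamma_{\{0\}}B$ is an injective module placed in degree $2m$. By ($*$), the space (\ref{eq:inj}) vanishes for $i\neq2m$. Taking $N$ projective shows that $\Gamma_\nu\Gamma_{-\nu}P_\beta[2m]$ is a module. Taking $N$ arbitrary shows that it is injective.

We deduce (2). By (1), the autoequivalence $\Gamma_\nu\Gamma_{-\nu}[2m]$ of $D^b(\OCat_\nu)$ sends the indecomposable projectives to pairwise non-isomorphic indecomposable injectives. By counting, all indecomposable injectives occur. An object $M$ has finite projective dimension exactly when, for every $N\in D^b(\OCat_\nu)$, we have $\Hom(M,N[i])=0$ for $i\gg0$. This property and its dual are preserved by autoequivalences, and (2) follows.

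For (3), apply Theorem \ref{Thm:main}(2) to $\A/J$ and compare the ranks of the Grothendieck groups. We see that $\OCat_\nu$ and $\OCat_{\nu'}$ have equally many simples whose annihilator contains $J$. Only finitely many ideals occur as annihilators of simples in these two categories. The claim follows by descending induction on this finite poset. \qed

\end{document}
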